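\documentclass{jpsj3}
\usepackage{amsmath,amssymb}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Optimal Lower Bound on the Work for Spin Glasses with Gauge Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\abst{
We ask how much work can be saved by changing the temperature of a spin glass slowly rather than suddenly, starting on the Nishimori line.
The bound known from the Jarzynski equality allows a saving proportional to the number of bonds.
We prove that, for any lattice and any gauge-symmetric distribution of couplings, the saving is at most $\kappa N\ln 2$, where $N$ is the number of spins and $\kappa$ is an explicit function of the ratio of the two temperatures.
We also find the best possible bound in terms of $N$ and the initial energy, which is attained asymptotically by a random energy model.
For cooling of the $\pm J$ model, a second inequality is strictly stronger than the known one on every lattice with a loop.
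It yields the optimal bound for given numbers of spins and bonds in an explicit range of temperatures.
}
\maketitle

\section{Introduction}

Exact statements about spin glasses are scarce outside mean-field theory, particularly for systems driven out of equilibrium. Gauge symmetry is one source of such statements. On the Nishimori line (NL) it gives the internal energy of any lattice in closed form \cite{HN81,HNbook}. A change of temperature takes the system off this line, and the least work needed for the change is in general unknown.

Ohzeki and Nishimori \cite{ON} combined gauge symmetry with the Jarzynski equality \cite{J}. They evaluated the average exponentiated work for processes starting on the NL and deduced a lower bound on the work. Their analysis has been extended to external fields \cite{OKN}, to other initial conditions \cite{Y}, and to a fluctuation theorem for the distribution of the work, which returns the same bound \cite{O}. This bound has the value appropriate to independent bonds. It does not take into account that all the bonds act on the same $N$ spins.

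In the present paper we replace it by the optimal bound in terms of $N$ and the initial energy, eq.~(\ref{main}). The minimal work is thereby fixed to within an error that does not depend on the coordination number. For cooling of the $\pm J$ model we prove in addition eq.~(\ref{pmJ}), which improves the bound of ref.~\citen{ON} at all temperatures.

Our method compares a moment of the partition function with the entropy of another system on the NL, one bond at a time. This strategy is borrowed from reverse hypercontractivity \cite{Borell,MOS} and from Samorodnitsky's comparison of noise with erasure \cite{Sam}. Hassani \textit{et al.} \cite{HKMU} recently compared conditional R\'enyi entropies of a linear code on two channels at the same order, whereas we need to compare different orders. For Gaussian couplings, the intermediate inequality (\ref{key}) can also be deduced from a convexity theorem of Chen \cite{Chen}, which does not cover discrete couplings.

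The model and the quantities to be estimated are introduced in \S 2. The bounds are derived in \S 3, together with examples that attain them. Section 4 summarizes the results and their limits.

\section{Formulation}

We take $N$ Ising spins with the dimensionless energy
\begin{equation}
E(\mathbf S)=-\sum_{b=1}^{N_B}J_bS_b,\qquad S_b=\prod_{i\in b}S_i .
\end{equation}
A bond $b$ may be any set of sites. Pair interactions on an arbitrary lattice, many-body interactions, fields and constants are thus included. The couplings $J_b=|J_b|\tau_b$ are independent and have finite means. They satisfy the NL condition at inverse temperature $K_0>0$: given the magnitudes, the signs have the distribution
\begin{equation}
P(\tau)=\prod_b\frac{\mathrm e^{a_b\tau_b}}{2\cosh a_b},\qquad a_b=K_0|J_b| .
\end{equation}
The $\pm J$ model has $|J_b|=1$. The Gaussian model has $J_b$ of mean $K_0v_b$ and variance $v_b$, and we put $V=\sum_bv_b$. Configurational averages are written $[\cdots]$. The partition function is $Z(K)=\sum_{\mathbf S}\mathrm e^{-KE(\mathbf S)}$, and $\mu$ is the Gibbs distribution at $K_0$.

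The system starts in equilibrium, and $K$ runs through $K_0,K_1,\dots,K_n=K_T$. The configuration $\mathbf S_{i+1}$ is obtained from $\mathbf S_i$ by any Markov step that preserves the Gibbs distribution at $K_{i+1}$. As in ref.~\citen{ON}, the work is $\beta W=\sum_i(K_{i+1}-K_i)E(\mathbf S_i)$. The Jarzynski equality $\langle\mathrm e^{-\beta W}\rangle=Z(K_T)/Z(K_0)$ and Jensen's inequality give
\begin{equation}
w:=[\langle\beta W\rangle]\ \ge\ w_{\min}:=[\ln Z(K_0)]-[\ln Z(K_T)] .
\end{equation}
Equality is approached in the quasi-static limit. The bound of ref.~\citen{ON} is $w\ge w_{\rm ON}$, where
\begin{equation}
w_{\rm ON}=-N_B\ln\frac{\cosh K_T}{\cosh K_0}\quad(\pm J),\qquad
w_{\rm ON}=-\frac V2(K_T^2-K_0^2)\quad(\text{Gaussian}).
\end{equation}

Let $\tau^\sigma_b=\tau_b\sigma_b$ be the gauge transform of $\tau$ by a spin configuration $\sigma$. For fixed magnitudes we have $P(\tau^\sigma)=\mu(\sigma)\sum_{\sigma'}P(\tau^{\sigma'})$. Substituting $\tau\to\tau^\sigma$ in $[\Phi]$ and averaging over $\sigma$, one finds the standard identity \cite{HNbook}
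\begin{equation}
[\Phi(\tau)]=\Bigl[\sum_\sigma\mu(\sigma)\Phi(\tau^\sigma)\Bigr] \label{gauge}
\end{equation}
for any $\Phi$, since the sum on the right is gauge invariant. Let $\mathbf 1$ be the all-up configuration. The choice $\Phi=E(\mathbf 1)$ shows that the initial energy is
\begin{equation}
U=[E(\mathbf 1)]=-\sum_b[J_b].
\end{equation}
A sudden change of temperature therefore costs exactly $(K_T-K_0)U$. The largest possible saving is
\begin{equation}
\Delta(\rho)=(K_T-K_0)U-w_{\min},\qquad \rho=K_T/K_0\ge0 .
\end{equation}
It is the average relative entropy of the Gibbs distributions at $K_0$ and $K_T$, and so is non-negative. Our task is to bound it from above. We write $\mathcal S$ for the average entropy of $\mu$ and set
\begin{equation}
\Sigma=N\ln2,\qquad I=\Sigma-\mathcal S,\qquad A=-\tfrac12K_0U,\qquad\lambda=1-\rho .
\end{equation}

\section{Bounds on the work on the Nishimori Line}

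In \S\S 3.1--3.3 the magnitudes $|J_b|$ are held fixed and bonds with $J_b=0$ are dropped. All averages there, including $U$, $\mathcal S$ and $\Delta$, refer to the signs only. We write $t_b=\tanh a_b$.

\subsection{Weighted Jarzynski equality}

Consider the quantity
\begin{equation}
X=\frac1{\mu(\mathbf 1)}=\sum_{\mathbf S}\prod_{b:\,S_b=-1}L_b,\qquad L_b=\mathrm e^{-2a_b\tau_b}.
\end{equation}
The gauge transformation turns $X$ into $1/\mu(\sigma)$. Equation (\ref{gauge}) then gives $[\ln X]=\mathcal S$ and $[X^\lambda]=[\sum_\sigma\mu(\sigma)^\rho]=[Z(K_T)/Z(K_0)^\rho]$. In other words,
\begin{equation}
\bigl[\langle\mathrm e^{-\beta W}\rangle\,Z(K_0)^\lambda\bigr]=[X^\lambda].
\end{equation}
This differs from the equality of ref.~\citen{ON} by the weight $Z(K_0)^\lambda$. We apply Jensen's inequality to the average of $Z(K_T)/Z(K_0)^\rho$ and use $[\ln Z(K_0)]=\mathcal S-K_0U$. The result is
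\begin{equation}
\Delta\le\ln[X^\lambda]-\lambda\mathcal S. \label{jensen}
\end{equation}

The moment $[X^\lambda]$ can be estimated bond by bond. Let $L'_b$ be independent positive random variables with finitely many values. Suppose that there are numbers $\delta_b$ such that
\begin{equation}
\ln[(\alpha+\alpha'L_b)^\lambda]\le\lambda[\ln(\alpha+\alpha'L'_b)]+\delta_b \label{one}
\end{equation}
for all $\alpha,\alpha'\ge0$ that are not both zero. As a function of $L_1$, the polynomial $X$ has the form $\alpha+\alpha'L_1$. Denote by $[\cdots]_1$ the average over $L_1'$ and by $[\cdots]_>$ that over $L_2,L_3,\dots$. Then
\begin{align}
[X^\lambda]&\le\mathrm e^{\delta_1}\Bigl[\exp\bigl[\ln X(L_1',L_2,\dots)^\lambda\bigr]_1\Bigr]_>\nonumber\\
&\le\mathrm e^{\delta_1}\exp\Bigl[\ln\bigl[X(L_1',L_2,\dots)^\lambda\bigr]_>\Bigr]_1 ,
\end{align}
where the second step is H\"older's inequality. For fixed $L_1'$, the polynomial is still affine in each remaining variable, with non-negative coefficients. Induction therefore gives $\ln[X^\lambda]\le\lambda[\ln X(L')]+\sum_b\delta_b$, for either sign of $\lambda$.

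We shall always choose $L'_b$ to be the variables of another system on the NL. Then $[\ln X(L')]$ is the entropy $\Sigma-I'$ of that system, and eq.~(\ref{jensen}) becomes
\begin{equation}
\Delta\le\lambda(I-I')+\sum_b\delta_b. \label{compare}
\end{equation}

\subsection{Entropy on the Nishimori line}

To compare $I$ with $I'$ we use the correspondence between spin glasses and codes \cite{Sourlas,HNbook}. Draw $\sigma$ uniformly and observe $y_b=\tau_b\sigma_b$. The posterior distribution of $\sigma$ is a gauge transform of $\mu$, so $I$ is the mutual information between $\sigma$ and $y$. Define
\begin{equation}
c(t)=\int_0^t\artanh s\,\mathrm ds=\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)} .
\end{equation}
Observing $y_b$ after a set $\Lambda$ of other bonds increases the information by
\begin{equation}
c(t_b)-[c(t_bm)], \label{gain}
\end{equation}
where $m$ is the conditional mean of $\sigma_b$ given the observations in $\Lambda$. Since $c$ is convex, this gain cannot increase when $\Lambda$ is enlarged. We need three consequences.

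First, summation over $b$ and the inequality $c(t)\le\frac12t\artanh t$ give
\begin{equation}
I\le\tfrac12\sum_ba_bt_b=A. \label{IA}
\end{equation}

Second, keep each bond independently with probability $\epsilon$, and let $I_\epsilon$ be the average information of the diluted system. Observe the bonds in a fixed order. A bond that is kept has fewer predecessors than in the full system, and so gains at least as much. Hence
\begin{equation}
I_\epsilon\ge\epsilon I. \label{dilute}
\end{equation}

Third, let $\rho>1$ and define $a_b'$ by
\begin{equation}
a_b'\tanh a_b'=\rho\,a_b\tanh a_b. \label{aprime}
\end{equation}
The ratio
\begin{equation}
\frac{c(t)-c(tm)}{t\artanh t}=\int_{|m|}^1\frac{\artanh(ts)}{\artanh t}\,\mathrm ds
\end{equation}
is non-increasing in $t$. Indeed, $\artanh$ has non-negative Taylor coefficients, so $\ln\artanh\mathrm e^z$ is convex in $z$. Now replace a bond of strength $a_b$ by one of strength $a'_b$ that is present with probability $1/\rho$. By eq.~(\ref{gain}), with $\Lambda$ consisting of all the other bonds, the information does not increase. Replacing every bond in turn gives $I\ge I'_{1/\rho}$. With eq.~(\ref{dilute}) we obtain
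\begin{equation}
I'\le\rho I. \label{stronger}
\end{equation}

\subsection{Single-bond inequalities}

We next verify eq.~(\ref{one}), omitting the index $b$. By homogeneity we may take $\alpha+\alpha'=1$. Put
\begin{equation}
u=\alpha-\alpha'\in[-1,1],\qquad\tanh h=tu,\qquad x=a-h\in[0,2a].
\end{equation}
Then $\alpha+\alpha'L=(1+tu\tau)/(1+t\tau)=\mathrm e^{-x\tau}\cosh a/\cosh h$. In terms of
\begin{equation}
F(x)=\ln\frac{\cosh(a-x)}{\cosh a}+tx ,
\end{equation}
the averages over $\tau$ are
\begin{equation}
[\ln(\alpha+\alpha'L)]=-F(x),\qquad\ln[(\alpha+\alpha'L)^\lambda]=F(\lambda x)-\lambda F(x). \label{Fav}
\end{equation}

Consider heating, $0\le\rho<1$. Let $L'=L$ with probability $\rho$ and $L'=1$ otherwise, which describes a diluted bond. Equation (\ref{one}) with $\delta=0$ then reads $F(\lambda x)\le\lambda^2F(x)$. It suffices to show that $F(x)/x^2$ is non-decreasing on $(0,2a]$, a property underlying the Kearns--Saul inequality \cite{KS}. We have
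\begin{equation}
xF'(x)-2F(x)=2\int_h^a\tanh s\,\mathrm ds-(a-h)(t+\tanh h).
\end{equation}
For $h\ge0$ this is non-negative by concavity of $\tanh$. For $h<0$ the integral may be started at $|h|$. Concavity then bounds the whole expression from below by $2(a\tanh|h|-|h|t)\ge0$. Thus eqs.~(\ref{compare}) and (\ref{dilute}) give $\Delta\le\lambda(I-I_\rho)\le\lambda^2I$.

For cooling, $\rho>1$, let $L'$ describe a bond on the NL of strength $a'>a$, with $t'=\tanh a'$. Define
\begin{equation}
R(u)=F(x)-\frac{F(\lambda x)}\lambda,\qquad\tilde R(u)=-[\ln(\alpha+\alpha'L')].
\end{equation}
Both vanish at $u=1$, and eq.~(\ref{one}) is equivalent to $R\le\tilde R+\delta/|\lambda|$. Differentiation gives, for $u<1$,
\begin{equation}
-\frac{\mathrm dR}{\mathrm du}=\frac t{\coth\rho x+tu},\qquad-\frac{\mathrm d\tilde R}{\mathrm du}=\frac{t'^2(1-u)}{1-t'^2u^2}.
\end{equation}
Introduce the positive function and the constant
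\begin{equation}
g(z)=\frac{\coth z}t-1=\frac{\cosh(z-a)}{\sinh z\sinh a},\qquad\theta=\frac{\sinh^2a}{\sinh^2a'} .
\end{equation}
Since $g(x)=1/\{(1-u)\sinh^2a\}$, the two derivatives take the forms
\begin{equation}
-\frac{\mathrm dR}{\mathrm du}=\frac1{1+u+g(\rho x)},\qquad-\frac{\mathrm d\tilde R}{\mathrm du}=\frac1{1+u+\theta g(x)} .
\end{equation}
Consequently
\begin{equation}
\operatorname{sgn}\frac{\mathrm d(\tilde R-R)}{\mathrm du}=\operatorname{sgn}\{\theta-\Gamma(x)\},\qquad\Gamma(x)=\frac{g(\rho x)}{g(x)}. \label{sign}
\end{equation}
The logarithmic derivative of $g$ yields
\begin{equation}
-\ln\Gamma(x)=\cosh a\int_x^{\rho x}\frac{\mathrm dz}{z\,k(z)},\qquad k(z)=\frac{\sinh(2z-a)+\sinh a}{2z}. \label{Gamma}
\end{equation}

The function $k(z)=\int_0^1\cosh(2sz-a)\,\mathrm ds$ is strictly convex, and $k(a/2)=k(a)=(\sinh a)/a$. It is therefore at least $(\sinh a)/a$ outside $[a/2,a]$. Inside this interval $\sinh(2z-a)\ge2z-a$, so that $k\ge1+(\sinh a-a)/2a$. In both cases $k\ge(a+\sinh a)/2a$, and hence
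\begin{equation}
-\ln\Gamma(x)\le\omega(a)\ln\rho,\qquad\omega(s)=\frac{2s\cosh s}{s+\sinh s}=\frac{2s\coth s}{1+s/\sinh s}.
\end{equation}
The last form shows that $\omega$ is increasing. Moreover,
\begin{equation}
\frac{\mathrm d\ln\sinh^2s}{\mathrm d\ln(s\tanh s)}=\frac{2s\cosh s}{\sinh s+s/\cosh s}\ge\omega(s).
\end{equation}
Choose $a'$ as in eq.~(\ref{aprime}). Integration from $a$ to $a'$ gives $-\ln\theta\ge\omega(a)\ln\rho$, so $\theta\le\Gamma(x)$ for all $x$. By eq.~(\ref{sign}), $\tilde R-R$ is non-increasing. As it vanishes at $u=1$, eq.~(\ref{one}) holds with $\delta=0$. Equations (\ref{compare}) and (\ref{stronger}) now give $\Delta\le|\lambda|(I'-I)\le\lambda^2I$.

The inequalities obtained for heating and cooling coincide. They are linear in the averaged quantities, as is eq.~(\ref{IA}), and can be averaged over the magnitudes. For every lattice, every gauge-symmetric distribution and every $\rho\ge0$ we have thus proved
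\begin{equation}
\Delta(\rho)\le(1-\rho)^2I,\qquad I\le\min(\Sigma,A). \label{key}
\end{equation}

\subsection{Optimal bound}

For cooling, eq.~(\ref{key}) can be sharpened by the positivity of the entropy at the final temperature. Let
\begin{equation}
\psi(\rho)=\Bigl[\ln\sum_{\mathbf S}\mathrm e^{-\rho K_0\{E(\mathbf S)-E(\mathbf 1)\}}\Bigr]=\mathcal S+\Delta(\rho).
\end{equation}
Since $K^{-1}\ln Z(K)$ is non-increasing, so is $\psi(\rho)/\rho$. For $1\le r\le\rho$ we combine $\psi(\rho)\le(\rho/r)\psi(r)$ with eq.~(\ref{key}) at $r$ and find
\begin{equation}
\Delta(\rho)\le\Bigl(\frac\rho r-1\Bigr)\Sigma+(1-2\rho+\rho r)I. \label{family}
\end{equation}
The choice $r=2-1/\rho$ eliminates $I$. Together with eq.~(\ref{key}) for heating, it gives
\begin{equation}
\Delta\le\kappa(\rho)N\ln2,\qquad
\kappa(\rho)=\begin{cases}(1-\rho)^2,&0\le\rho\le1,\\[2pt]\dfrac{(\rho-1)^2}{2\rho-1},&\rho\ge1.\end{cases} \label{kappa}
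\end{equation}

Leaving aside the trivial case $A=0$, put $\gamma=\sqrt{\Sigma/A}$. If $2-1/\rho\le\gamma\le\rho$ with $\rho>1$, we may instead take $r=\gamma$ in eq.~(\ref{family}). The coefficient of $I$ is then non-negative, and we use $I\le A$. Collecting these estimates, we reach the main result: every process starting on the NL satisfies
\begin{equation}
[\langle\beta W\rangle]\ge(K_T-K_0)U-\Delta^*, \label{main}
\end{equation}
where, with $\gamma_*=1$ for $\rho\le1$ and $\gamma_*=2-1/\rho$ for $\rho\ge1$,
\begin{equation}
\Delta^*=\begin{cases}
(1-\rho)^2A,&\gamma\ge\max(1,\rho),\\
(\gamma-1)(2\rho-\gamma-1)A,&\gamma_*\le\gamma\le\rho,\\
\kappa(\rho)N\ln2,&\gamma\le\gamma_* .
\end{cases} \label{star}
\end{equation}
The second line occurs only for cooling. The expressions agree at the boundaries of their ranges.

For the Gaussian model $A=K_0^2V/2$, and the first line reproduces $w_{\rm ON}$. The other two lines are strictly stronger whenever $K_T\ne K_0$ and $\max(K_0,K_T)>\sqrt{2\Sigma/V}$. On the periodic cubic lattice with $v_b=1$ this threshold is $0.68$. For example, a sudden quench from $K_0=1$ to $K_T=3$ costs $-6N$. The earlier bound is $w\ge-12N$, while eq.~(\ref{main}) gives $w\ge-6.56N$.

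Two further consequences follow from $[\ln Z(K)]=\psi(K/K_0)-KU$. Since $\psi$ is minimal at $\rho=1$, a process that starts in equilibrium at any $K'\ge0$, off the NL, obeys $w\ge(K_T-K')U-\Delta^*$. Also, the limit $\rho\to\infty$ in eq.~(\ref{kappa}) locates the ground-state energy:
\begin{equation}
U-\frac{N\ln2}{2K_0}\le[E_{\rm gs}]\le U .
\end{equation}

It remains to show that $\Delta^*$ cannot be reduced. Fix $K_0$, $\rho$ and $\gamma$, and let $N\to\infty$. Set
\begin{equation}
\gamma'=\max(\gamma,\gamma_*),\qquad A'=\Sigma/\gamma'^2\le A,\qquad V'=2A'/K_0^2 .
\end{equation}
Place a Gaussian bond of variance $V'2^{-(N-1)}$ on every subset of the first $N-1$ sites. The last spin is given a Gaussian field of variance $2(A-A')/K_0^2$, so that the whole system has the prescribed $A$. As $\Delta$ is additive and non-negative, it suffices to evaluate it for the first $N-1$ spins.

By orthogonality of the functions $S_b$, the energies of these spins are independent Gaussian variables of variance $V'$. Their means vanish, except for $[E(\mathbf 1)]=-K_0V'$. The solution of the random energy model \cite{Derrida,Bovier} states that, up to terms that are $o(N)$ in mean,
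\begin{equation}
\ln\sum_{\mathbf S\ne\mathbf 1}\mathrm e^{-\rho K_0E(\mathbf S)}=
\begin{cases}(\gamma'^2+\rho^2)A',&\rho\le\gamma',\\2\rho\gamma'A',&\rho\ge\gamma'.\end{cases} \label{REM}
\end{equation}
The remaining exponent is $-\rho K_0E(\mathbf 1)=2\rho A'+O(\sqrt N)$. It does not exceed eq.~(\ref{REM}) to leading order, because $\gamma'\ge1$. Hence $\psi(\rho)$ equals eq.~(\ref{REM}) minus $2\rho A'$, up to $o(N)$.

The difference $\psi(\rho)-\psi(1)$ then reproduces the first two lines of eq.~(\ref{star}), with $A',\gamma'$ in place of $A,\gamma$. If $\gamma<\gamma_*$, then $\gamma'=\gamma_*$ and this value is $\kappa(\rho)\Sigma$. In all cases $\Delta=\Delta^*+o(N)$. Equation (\ref{main}) is therefore the best bound, to leading order in $N$, that can be written in terms of $N$, $U$, $K_0$ and $K_T$.

The constant $\kappa(\rho)$ is optimal within the class of $\pm J$ models as well. To see this, take $\gamma=\gamma_*$ and replace each Gaussian bond by $M$ parallel $\pm J$ bonds. Let $M\to\infty$ with $\rho$ and $MK_0^2$ fixed. The central limit theorem recovers the above value of $\psi$, which is the average of a Lipschitz function of the couplings.

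\subsection{Cooling of the $\pm J$ model}

The number of bonds of the $\pm J$ model is information that eq.~(\ref{main}) does not use, and at fixed $K_0$ that bound is not always stronger than $w_{\rm ON}$. For cooling, another choice of $L'$ gives a bound that is never weaker. Here $a=K_0$, $t=\tanh K_0$ and $\rho>1$. We choose
\begin{equation}
t'^2=\tanh K_0\tanh K_T .
\end{equation}
The derivatives of $R$ and $\tilde R$ then agree at $u=0$, where $x=a$. This means that $\theta=\Gamma(a)$.

By eq.~(\ref{Gamma}), the derivative of $\Gamma$ has the sign of $k(\rho x)-k(x)$. The slope of the chord of $k$ over $[x,\rho x]$ increases with $x$ and is positive for $x\ge a$. Thus $\Gamma$ first decreases, possibly on an empty interval, and then increases. It is increasing for $x\ge a$. According to eq.~(\ref{sign}), $\tilde R-R$ decreases on $-1\le u\le0$, then increases, and then possibly decreases again. Its minimum is taken at $u=0$ or at $u=1$.

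At $u=1$ the value is zero. At $u=0$ we have $\tilde R(0)=c(t')$ and
\begin{equation}
R(0)=\frac{\ln\cosh K_T-\rho\ln\cosh K_0}{\rho-1}
=\frac{\int_{K_0}^{K_T}c(\tanh s)\,s^{-2}\,\mathrm ds}{\int_{K_0}^{K_T}s^{-2}\,\mathrm ds}.
\end{equation}
The second form follows because $(\ln\cosh s)/s$ has derivative $c(\tanh s)/s^2$. Both $c(\tanh s)$ and $\sinh^2s/s^2$ are increasing. Changing the weight from $s^{-2}$ to $\sinh^{-2}s$ therefore lowers the average. Under the new weight the mean of $\tanh^2s$ is
\begin{equation}
\frac{\tanh K_T-\tanh K_0}{\coth K_0-\coth K_T}=t'^2 .
\end{equation}
Since $c(\sqrt z)$ is convex in $z$, it follows that $R(0)\ge c(t')$. The minimum is thus at $u=0$, and eq.~(\ref{one}) holds with $\delta=(\rho-1)\{R(0)-c(t')\}$.

Define $\mathcal D(t)=N_Bc(t)-I(t)$. This is the relative entropy of the distribution of $y$ with respect to the uniform one. It is also the excess of $[\ln Z]$ on the NL over the annealed value \cite{O},
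\begin{equation}
[\ln Z(K_0)]=\Sigma+N_B\ln\cosh K_0+\mathcal D(t). \label{lnZ0}
\end{equation}
We insert $\delta$ into eq.~(\ref{compare}) and use $(\rho-1)\{R(0)-c(t)\}=\ln(\cosh K_T/\cosh K_0)-(K_T-K_0)t$. This gives
\begin{equation}
w_{\min}\ge w_{\rm ON}+(\rho-1)\{\mathcal D(t')-\mathcal D(t)\}.
\end{equation}

By eq.~(\ref{gain}), $\mathcal D(t)=\sum_b[c(tm_b)]$, where $m_b$ is conditioned on the bonds preceding $b$. Observations at $t$ can be generated from those at $t'$ by independent flips. Thus $m_b$ is a conditional expectation of its counterpart at $t'$. Convexity of $c$ and monotonicity of $c(s)/s^2$ then yield $\mathcal D(t')\ge(t'/t)^2\mathcal D(t)$. We conclude that
\begin{equation}
[\langle\beta W\rangle]\ge w_{\rm ON}+\eta(K_T)\,\mathcal D(t),\qquad
\eta(K)=\Bigl(\frac K{K_0}-1\Bigr)\Bigl(\frac{\tanh K}{\tanh K_0}-1\Bigr). \label{pmJ}
\end{equation}

The correction can be made explicit. The inequality $I\le\Sigma$ gives $\mathcal D\ge N_Bc(t)-\Sigma$. Next, the product of the $y_b$ around a loop of length $\ell$ has mean $t^\ell$. Superadditivity of relative entropy with respect to a product distribution then gives $\mathcal D\ge\sum_jc(t^{\ell_j})$ for any family of bond-disjoint loops of lengths $\ell_j$. The improvement is therefore strict on every lattice with a loop. On hypercubic lattices of dimension two or more it is extensive for all $K_T>K_0>0$.

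Finally, let $N<N_B$ and define $K_g$ by $N_Bc(t_g)=\Sigma$, with $t_g=\tanh K_g$. Assume that
\begin{equation}
K_0<K_g<K_T,\qquad\eta(K_g)\ge1-K_g/K_T. \label{range}
\end{equation}
For sufficiently small $K_0$ this holds for all $K_T>K_g$. Apply the bound (\ref{pmJ}) on $w_{\min}$ with final coupling $K_g$. Together with eq.~(\ref{lnZ0}) it gives $[\ln Z(K_g)]\le N_BK_gt_g+\{1-\eta(K_g)\}\mathcal D$. Since $K^{-1}\ln Z(K)$ is non-increasing, eq.~(\ref{range}) implies $[\ln Z(K_T)]\le N_BK_Tt_g+\mathcal D$. The unknown $\mathcal D$ cancels against eq.~(\ref{lnZ0}), leaving
\begin{equation}
[\langle\beta W\rangle]\ge N\ln2+N_B(\ln\cosh K_0-K_T\tanh K_g). \label{exact}
\end{equation}

This bound is asymptotically attained at fixed $N_B/N$. Choose each bond independently as a uniformly random subset of the sites. For $\mathbf S\ne\mathbf 1$, the vectors $(S_b)_b$ are then uniform and pairwise independent. Jensen's inequality for the choice of bonds bounds the mean of $\ln Z(K_0)$ by
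\begin{equation}
\Bigl[\ln\bigl(\mathrm e^{K_0\sum_b\tau_b}+2^N\cosh^{N_B}K_0\bigr)\Bigr]=\Sigma+N_B\ln\cosh K_0+o(N),
\end{equation}
where we used $K_0<K_g$. For small $\epsilon>0$, count the configurations $\mathbf S\ne\mathbf 1$ with $-E\ge N_B(t_g-\epsilon)$. Their number has the exponentially large mean $\exp\{\Sigma-N_Bc(t_g-\epsilon)+o(N)\}$, and its variance is at most its mean. Such a configuration therefore exists with probability tending to one. As $\ln Z(K_T)\ge-K_TN_B$ always holds, the mean of $\ln Z(K_T)$ is at least $N_BK_Tt_g-o(N)$. Some choice of bonds thus has $w_{\min}$ within $o(N)$ of the right-hand side of eq.~(\ref{exact}).

\section{Summary}

Weighting the Jarzynski equality by a power of the initial partition function allows a system off the NL to be compared with another system on it. This comparison shows that no protocol saves more than $\kappa(K_T/K_0)N\ln2$ relative to a sudden change of temperature, whatever the lattice and the gauge-symmetric distribution. The full result, eq.~(\ref{main}), is optimal for all values of the initial energy per spin and of the two temperatures. For Gaussian couplings it contains the bound of Ohzeki and Nishimori as its high-temperature branch. For cooling of the $\pm J$ model, eq.~(\ref{pmJ}) strengthens their bound on every lattice with a loop, and eq.~(\ref{exact}) is optimal for given $N$ and $N_B$ in the range (\ref{range}).

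The examples that attain these bounds have many-body interactions, and a particular lattice with pair interactions may require more work. We have not determined the optimal bound for the $\pm J$ model at fixed $K_0$ and $N_B/N$ outside the range (\ref{range}).

\end{document}
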